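\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\numberwithin{equation}{section}

\newcommand{\brs}[1]{\left| #1 \right|}
\newcommand{\N}{\nabla}
\newcommand{\del}{\partial}
\newcommand{\bi}{\bar{i}}
\newcommand{\bj}{\bar{j}}
\newcommand{\bk}{\bar{k}}
\newcommand{\bl}{\bar{l}}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Blow-up of the Chern Curvature under Hermitian Curvature Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Streets and Tian showed that at a finite time singularity of Hermitian curvature flow the Chern curvature, the torsion, or the derivative of the torsion is unbounded. We prove that the Chern curvature itself blows up, at a rate which is optimal up to a logarithm. This holds on every compact complex surface, and in all dimensions if the first Bott--Chern class is semipositive or if the canonical or anticanonical bundle is big. On an arbitrary compact complex manifold we show that the flow continues as long as the Chern curvature is bounded and the supremum of the trace of the torsion is integrable in time.
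\end{abstract}

\maketitle

\section{Introduction}

In this paper we study which tensors must blow up at a singularity of Hermitian curvature flow. Let $(M^{2n},J)$ be a compact connected complex manifold with $n\geq 2$. For a Hermitian metric $g$ write $\N$ for the Chern connection, $\Omega$ for its curvature and $T$ for its torsion, and put $S_{i\bj}=g^{k\bl}\Omega_{k\bl i\bj}$ and $w_i=T_{ij}^j$. \emph{Hermitian curvature flow} (HCF) is the equation
\begin{equation}\label{HCF}
\frac{\del}{\del t}g=-S+Q,\qquad Q=\tfrac12Q^1-\tfrac14Q^2-\tfrac12Q^3+Q^4,
\end{equation}
which Streets and Tian \cite{ST1} derived from a Hilbert-type functional. The $Q^i$ are quadratic in $T$ and are recalled in section 2. By \cite[Theorem 1.1]{ST1}, each initial metric $g_0$ determines a unique solution on a maximal interval $[0,\tau)$, and $\tau$ is at least $c(n)$ divided by the maximum of $\brs{\Omega}$, $\brs{\N T}$ and $\brs{T}^2$ for $g_0$. Restarting the flow at time $t$, one finds that if $\tau<\infty$ then
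\begin{equation}\label{STrate}
\max\left\{\brs{\Omega}_{C^0(g_t)},\brs{\N T}_{C^0(g_t)},\brs{T}^2_{C^0(g_t)}\right\}\geq\frac{c(n)}{\tau-t}.
\end{equation}
Our main result removes both torsion terms from this blow-up criterion.

\begin{thm}\label{main}
Let $g(t)$ be a maximal solution to HCF on $(M^{2n},J)$ with $\tau<\infty$. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $n=2$;
\item[(b)] the Bott--Chern class $c_1^{BC}(M)$ contains a smooth semipositive form;
\item[(c)] $K_M$ or $K_M^{-1}$ is big.
\end{enumerate}
Then the Chern curvature is unbounded on $M\times[0,\tau)$. More precisely, for every $\gamma>2$,
\begin{equation}\label{rate}
\limsup_{t\to\tau}\ (\tau-t)\brs{\log(\tau-t)}^{\gamma}\brs{\Omega}_{C^0(g_t)}=\infty.
\end{equation}
\end{thm}

The initial metric is an arbitrary Hermitian metric. The theorem covers all K\"ahler manifolds with $c_1<0$, $c_1=0$ or $c_1>0$, all manifolds of general type, and all non-K\"ahler manifolds with $c_1^{BC}=0$. The power of $\tau-t$ is optimal, since the shrinking Fubini--Study metric has $\brs{\Omega}=c/(\tau-t)$. With no hypothesis on $M$ we prove the following.

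\begin{thm}\label{general}
Let $g(t)$ be a maximal solution to HCF on any compact complex manifold, with $\tau<\infty$. If $(\tau-t)\brs{w}^2$ or $\tr_{g(t)}g_0$ is bounded on $M\times[0,\tau)$, then (\ref{rate}) holds for every $\gamma>2$. Moreover, if $\brs{\Omega}$ is bounded on $M\times[0,\tau)$, then
\[
\int_0^\tau\brs{w}_{C^0(g_t)}\,dt=\infty.
\]
\end{thm}

Thus on every manifold $\N T$ can be dropped from the criterion and $T$ can be replaced by its trace. The exponent of $\brs{w}$ in the integral is $1$, although scaling suggests $2$. In particular the Chern curvature blows up at every Type I singularity. On surfaces two traces of the curvature already suffice. Let $\hat s=g^{i\bj}\Omega_{k\bj i}^k$ be the second Chern scalar curvature.

\begin{thm}\label{surface}
Let $g(t)$ be a maximal solution to HCF on a compact complex surface, with $\tau<\infty$. Then
\[
\int_0^\tau\left(\brs{S}_{C^0(g_t)}+\brs{\hat s}_{C^0}\right)dt=\infty.
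\]
\end{thm}

We do not know whether the conclusion of Theorem \ref{main} holds on every compact manifold of dimension $n\geq3$. This is discussed in section 9.

Blow-up of the Chern curvature alone was known for other choices of $Q$. Streets and Tian \cite{ST2} proved it for pluriclosed flow on surfaces, and Ye \cite{Ye} bounded the derivatives of curvature and torsion along pluriclosed flow in terms of the Chern curvature. The closest work is that of Gallo and Vezzoni. They proved blow-up of $\Omega$ for the flow with $Q=0$ \cite[Theorem 1.3]{GV}. They also showed, for any $Q$, that a solution extends past a finite time if $\tr_{g(t)}g_0$ and $\brs{T}$ both stay bounded \cite[Theorem 1.2]{GV}. To our knowledge, every earlier criterion for (\ref{HCF}) assumes a bound on the full torsion.

Two examples, given in the appendix, show what a proof must use. First, for $Q=\frac12Q^2$ there is a Chern-flat solution on the Iwasawa manifold which becomes singular in finite time. So Theorem \ref{main}, unlike (\ref{STrate}), depends on the choice of $Q$. Second, for $n\geq3$ equation (\ref{HCF}) itself has a complete Chern-flat solution on a non-unimodular complex Lie group which becomes singular in finite time. So compactness of $M$ must enter in an essential way.

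The proof starts from the evolution of the Chern scalar curvature, which forces the torsion to be almost parallel wherever it is large compared to $\Omega$. There the flow behaves like the flow on a complex Lie group, and $\brs{T}$ decreases unless $w$ is comparable to $T$. This is a pointwise form of the mechanism found by Lafuente, Pujia and Vezzoni \cite{LPV} on unimodular groups. Next, Gauduchon's divergence formula \cite{Gau} yields a Hardy inequality for $w$. It implies that the torsion can only be large on balls of exponentially small volume. In case (c) we exclude such balls using pluricanonical sections and the Chern--Levine--Nirenberg inequality \cite{CLN}. In case (b) we bound the volume form using a barrier built from a parabolic version of the Gauduchon conformal factor.

The paper is organized as follows. Section 2 fixes notation and section 3 collects evolution equations. In section 4 we estimate $\N T$ and $\N\Omega$, and in section 5 we relate the size of the torsion to volume. Sections 6, 7 and 8 treat cases (b), (c) and (a) of Theorem \ref{main}. Theorem \ref{general} is proved in sections 5 and 6, and Theorem \ref{surface} in section 8. Section 9 lists some open problems, and section 10 is an appendix containing the two examples.

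\section{Identities on Hermitian Manifolds}

We use the conventions of \cite{ST1}, and cite its lemmas by their numbers in the arXiv version. Thus
\[
\Gamma_{ij}^k=g^{k\bl}\del_ig_{j\bl},\qquad T_{ij}^k=\Gamma_{ij}^k-\Gamma_{ji}^k,\qquad \Omega_{i\bj k}^l=-\del_{\bj}\Gamma_{ik}^l.
\]
Let $P_{i\bj}=\Omega_{i\bj k}^k=-\del_i\del_{\bj}\log\det g$ and $s=\tr_gP=\tr_gS$. In a unitary frame, summing over repeated indices,
\begin{gather*}
Q^1_{i\bj}=T_{ik}^l\overline{T_{jk}^l},\qquad Q^2_{i\bj}=\overline{T_{kl}^i}T_{kl}^j,\qquad Q^3_{i\bj}=w_i\overline{w_j},\\
Q^4_{i\bj}=\tfrac12\left(w_k\overline{T_{kj}^i}+\overline{w_k}T_{ki}^j\right).
\end{gather*}
In particular $\tr Q^1=\tr Q^2=\brs{T}^2$ and
\begin{equation}\label{trQ}
\tr Q=\tfrac14\brs{T}^2+\tfrac12\brs{w}^2.
\end{equation}

The symbol $\N A$ includes the derivatives of both types, and $A*B$ denotes a universal linear combination of contractions of $A$ and $B$ or their conjugates. We set $\Delta=g^{i\bj}\N_i\N_{\bj}$ and $\Box=\del_t-\Delta$. For a real function, $\brs{\del f}^2=g^{i\bj}\del_if\del_{\bj}f$. The Bianchi identities read
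\begin{equation}\label{bianchi}
\N_{\bj}T_{ik}^l=\Omega_{k\bj i}^l-\Omega_{i\bj k}^l,\qquad
\N_j\Omega_{k\bl p}^q-\N_k\Omega_{j\bl p}^q=T_{kj}^m\Omega_{m\bl p}^q.
\end{equation}
Tracing the first one gives
\begin{equation}\label{divw}
\divg w:=g^{i\bj}\N_{\bj}w_i=\hat s-s.
\end{equation}
Hence $\divg w$ is real and $\brs{\divg w}\leq C(n)\brs{\Omega}$.

\begin{lemma}\label{ibp}
Let $\Delta^*$ be the adjoint of $\Delta$ with respect to $dV=dV_g$. For smooth real functions $\phi,\psi,h$ we have
\begin{gather}
\int_M\phi\Delta\psi\,dV=-\int_M\re\left<\del\phi+\phi w,\del\psi\right>dV,\label{green}\\
\Delta^*e^h=e^h\left(\Delta h+\brs{\del h+w}^2+\divg w\right),\label{adjoint}\\
\int_M\brs{w}^2\phi^2dV\leq4\int_M\brs{\del\phi}^2dV+2\int_M\brs{\divg w}\phi^2dV.\label{hardy}
\end{gather}
\end{lemma}

\begin{proof}
The divergence of a $(1,0)$ vector field $X$ with respect to $dV$ is $\del_iX^i+X^i\del_i\log\det g=\N_iX^i+w_iX^i$, and it has integral zero. Taking $X^i=\phi\N_{\bi}\psi$ gives (\ref{green}). A second integration by parts gives $\Delta^*\phi=(\N_{\bk}+\overline{w_k})(\N_k+w_k)\phi$, which is (\ref{adjoint}). Taking $X^i=\phi^2\overline{w_i}$ gives
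\[
\int_M\brs{w}^2\phi^2dV=-\int_M\left(\phi^2\divg w+2\phi\re\left<\del\phi,w\right>\right)dV,
\]
and (\ref{hardy}) follows from the Cauchy--Schwarz inequality.
\end{proof}

\section{Evolution Equations}

In this section $g(t)$ solves HCF and $C$ depends only on $n$. With $\dot g=-S+Q$ we have (see \cite[section 10]{ST1})
\begin{equation}\label{variation}
\del_t\Gamma_{ij}^k=\N_i\dot g_j^k,\qquad \del_tT_{ij}^k=\N_i\dot g_j^k-\N_j\dot g_i^k,\qquad \del_ts=-\Delta\tr\dot g-\left<\dot g,P\right>.
\end{equation}
Also, any tensor $A$ satisfies
\begin{equation}\label{norm}
\brs{\Box\brs{A}^2+\brs{\N A}^2}\leq2\brs{A}\brs{\Box A}+C\left(\brs{\Omega}+\brs{T}^2\right)\brs{A}^2.
\end{equation}

\begin{lemma}\label{schematic}
Along HCF,
\begin{align*}
\Box T&=T*\N T+\Omega*T+T*T*T,\\
\Box\Omega&=T*\N\Omega+\Omega*\Omega+\Omega*T*T+\N T*\N T,\\
\Box\N T&=T*\N^2T+(\Omega+\N T+T*T)*\N T+T*\N\Omega,\\
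\Box\N\Omega&=T*\N^2\Omega+(\Omega+\N T+T*T)*\N\Omega+T*\N T*\Omega+\N T*\N^2T.
\end{align*}
\end{lemma}

\begin{proof}
The first equation is \cite[Lemma 6.2]{ST1}. By \cite[Lemma 6.1]{ST1}, the second holds up to the term $-\N_{\bj}\N_iQ$. Now $Q$ is bilinear in $T$ and $\overline T$. By (\ref{bianchi}), $\N_{\bj}T$ and $\N_i\overline T$ are linear in $\Omega$, and commuting derivatives gives $\N_{\bj}\N_iT=\N_i\N_{\bj}T+\Omega*T$. Therefore
\[
\N_{\bj}\N_iQ=T*\N\Omega+\Omega*T*T+\N T*\N T,
\]
which proves the second equation. The remaining two follow from the commutation rule
\[
\Box\N A=\N\Box A+T*\N^2A+(\Omega+\N T)*\N A+(\N\Omega+T*\N T)*A,
\]
a consequence of (\ref{variation}) and the Ricci identities.
\end{proof}

The next lemma uses the particular form of $Q$.

\begin{lemma}\label{scalars}
Along HCF,
\begin{align}
\brs{\Delta\brs{T}^2-\brs{\N T}^2}&\leq C\left(\brs{T}\brs{\N\Omega}+\brs{\Omega}\brs{T}^2\right),\label{lapT}\\
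\Box s&\leq-\tfrac14\brs{\N T}^2+C\left(\brs{T}\brs{\N\Omega}+\brs{\Omega}\brs{T}^2+\brs{\Omega}^2\right),\label{boxs}\\
\del_t\brs{T}^2&\leq-\tfrac1{8n}\brs{T}^4+C\left(\brs{w}^2+\brs{\Omega}+\brs{\N T}\right)\brs{T}^2+C\brs{T}\brs{\N\Omega}.\label{dtT}
\end{align}
\end{lemma}

\begin{proof}
By (\ref{bianchi}), $\Delta T$ is linear in $\N\Omega$. This gives (\ref{lapT}), and the same inequality with $w$ in place of $T$ on the left. By (\ref{variation}) we have $\Box s=-\Delta\tr Q+\left<S-Q,P\right>$, so (\ref{boxs}) follows from (\ref{trQ}).

Again by (\ref{variation}),
\[
\del_t\brs{T}^2\leq-\left<\dot g,2Q^1-Q^2\right>+C\brs{T}\brs{\N\dot g},\qquad \brs{\N\dot g}\leq C(\brs{\N\Omega}+\brs{T}\brs{\N T}).
\]
We have $\brs{Q-\frac14(2Q^1-Q^2)}\leq C\brs{w}\brs{T}$ and $\tr(2Q^1-Q^2)=\brs{T}^2$. Hence
\[
\left<Q,2Q^1-Q^2\right>\geq\tfrac1{4n}\brs{T}^4-C\brs{w}\brs{T}^3\geq\tfrac1{8n}\brs{T}^4-C\brs{w}^2\brs{T}^2,
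\]
and (\ref{dtT}) follows.
\end{proof}

\section{Derivative Estimates}

Scaling would suggest a bound for $\brs{\N T}$ by $\brs{T}^2$. We show that under a curvature bound it is only linear in $\brs{T}$. The proof is a Bernstein argument in the manner of Shi \cite{Shi}, with the scalar curvature supplying the good term.

\begin{prop}\label{deriv}
Let $g(t)$ solve HCF on $M\times[0,t_0]$ with $\brs{\Omega}\leq K$. Suppose that $\brs{\N T}\leq K$ and $\brs{\N\Omega}\leq K^{3/2}$ at $t=0$. Then on $M\times[0,t_0]$,
\[
\brs{\N T}^2\leq C(n)K\left(\brs{T}^2+K\right),\qquad \brs{\N\Omega}^2\leq C(n)K^2\left(\brs{T}^2+K\right).
\]
\end{prop}

\begin{proof}
Rescale so that $K=1$. For a constant $A\geq3$ to be chosen, set
\[
Z=\brs{T}^2+A^2,\qquad N=\brs{\N T}^2+A^{-1}\brs{\N\Omega}^2,\qquad N_1=\brs{\N^2T}^2+A^{-1}\brs{\N^2\Omega}^2.
\]
At $t=0$ we have $N/Z\leq2$. Let $[0,t_1]\subset[0,t_0]$ be the largest interval on which $N/Z\leq A$. We work on this interval. All constants below depend only on $n$, and in particular not on $A$.

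We have $\brs{\N T}^2\leq AZ\leq Z^2$. Hence $\brs{\del Z}\leq CZ^{3/2}$, and Lemma \ref{schematic} and (\ref{norm}) give $\Box Z\geq-CZ^2$. They also give
\begin{align*}
\Box\brs{\N T}^2&\leq-\tfrac34\brs{\N^2T}^2+CZ\left(\brs{\N T}^2+\brs{\N\Omega}^2\right),\\
\Box\brs{\N\Omega}^2&\leq-\tfrac12\brs{\N^2\Omega}^2+CZ\left(\brs{\N T}^2+\brs{\N\Omega}^2\right)+C\brs{\N T}\brs{\N^2T}\brs{\N\Omega}.
\end{align*}
Since $\brs{\N T}^2\leq AZ$, the last term satisfies
\[
CA^{-1}\brs{\N T}\brs{\N^2T}\brs{\N\Omega}\leq\tfrac14\brs{\N^2T}^2+CZ\brs{\N\Omega}^2.
\]
Therefore $\Box N\leq-\frac12N_1+CZ(\brs{\N T}^2+\brs{\N\Omega}^2)$. Now
\[
\Box\frac NZ=\frac{\Box N}Z-\frac{N\Box Z}{Z^2}+\frac2Z\re\left<\del\frac NZ,\del Z\right>.
\]
The second term is at most $CN$. The third is at most $C(NN_1/Z)^{1/2}+CN\leq N_1/(2Z)+CN$. Thus
\[
\Box\frac NZ\leq C\left(\brs{\N T}^2+\brs{\N\Omega}^2\right).
\]

From Lemma \ref{schematic} and (\ref{boxs}) we also have
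\begin{align*}
\Box\brs{\Omega}^2&\leq-\tfrac12\brs{\N\Omega}^2+C\brs{\N T}^2+CZ,\\
\Box s&\leq-\tfrac14\brs{\N T}^2+CZ^{1/2}\brs{\N\Omega}+CZ.
\end{align*}
Choose first $C_1$ and then $C_2$ large. Applying Young's inequality to the term $C_2CZ^{1/2}\brs{\N\Omega}$, we see that $F=N/Z+C_1\brs{\Omega}^2+C_2s$ satisfies
\[
\Box F\leq-\brs{\N T}^2-\brs{\N\Omega}^2+C_3Z\leq-N+C_3Z.
\]
At a maximum point of $F$ on $M\times[0,t_1]$, either $t=0$ or $N/Z\leq C_3$. Since $\Omega$ and $s$ are bounded, it follows that $N/Z\leq C_4$ on $[0,t_1]$. As $C_4$ is independent of $A$, we may take $A=C_4+3$. Then $t_1=t_0$, and the proposition follows.
\end{proof}

\begin{defn}
Let $g(t)$ solve HCF on $[0,\tau)$ with $\tau<\infty$. An \emph{admissible bound} is a smooth nondecreasing function $K:[0,\tau)\to[e,\infty)$ such that
\[
\brs{\Omega}_{C^0(g_t)}\leq K(t),\qquad\int_0^\tau K\,dt<\infty,\qquad\lim_{t\to\tau}(\tau-t)K\log^2K=0.
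\]
\end{defn}

If $\Omega$ is bounded, a large constant is an admissible bound. If (\ref{rate}) fails for some $\gamma>2$, then for large $A$ so is
\begin{equation}\label{model}
K(t)=\frac{A}{\tau-t}\left(\gamma+\log\frac\tau{\tau-t}\right)^{-\gamma}.
\end{equation}

\emph{From here to the end of section 7 we fix a solution on $[0,\tau)$ with an admissible bound $K$.} Our aim is to extend it past $\tau$. Positive constants $c,C$ may now depend on the solution and on $K$, but never on the time. After multiplying $K$ by a constant we may assume that $\brs{\N T}\leq K(0)$ and $\brs{\N\Omega}\leq K(0)^{3/2}$ at $t=0$. Set
\[
\Phi=\brs{T}^2+K,\qquad\Theta=\Phi/K\geq1.
\]

\begin{cor}\label{theta}
On $M\times[0,\tau)$ we have $\brs{\N T}^2\leq CK\Phi$ and
\begin{gather}
\brs{\del\log\Theta}^2+\brs{\Delta\log\Theta}\leq CK,\label{spaceTheta}\\
\del_t\log\Theta\leq-c\Phi+C\left(\brs{w}^2+K\right).\label{timeTheta}
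\end{gather}
\end{cor}

\begin{proof}
Proposition \ref{deriv} on $[0,t]$, with the constant $K(t)$, gives $\brs{\N T}^2\leq CK\Phi$ and $\brs{\N\Omega}^2\leq CK^2\Phi$ at time $t$. Hence $\brs{\del\Phi}^2\leq CK\Phi^2$, and $\brs{\Delta\Phi}\leq CK\Phi$ by (\ref{lapT}). This proves (\ref{spaceTheta}). By (\ref{dtT}),
\[
\del_t\brs{T}^2\leq-\tfrac1{8n}\Phi^2+C(\brs{w}^2+K)\Phi+CK^{1/2}\Phi^{3/2}\leq-c\Phi^2+C(\brs{w}^2+K)\Phi.
\]
Since $K$ is nondecreasing, $\del_t\log\Theta\leq\Phi^{-1}\del_t\brs{T}^2$, and (\ref{timeTheta}) follows.
\end{proof}

\section{Torsion and Volume}

Let $u=\log(dV_{g(t)}/dV_{g_0})$. Then $\del_tu=\tr Q-s$, so by (\ref{trQ})
\begin{equation}\label{ut}
\tfrac14\Phi-CK\leq\del_tu\leq C\Phi.
\end{equation}
Since $K$ is integrable, $u\geq-C$ and $\int_0^t\Phi\,dt'\leq4u+C$ at each point. Define the nondecreasing functions
\[
U(t)=\log K(t)+\max_{M\times[0,t]}u\geq1,\qquad\Lambda(t)=\max_{M\times[0,t]}\Phi.
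\]
Integrating $\brs{\dot g}\leq C\Phi$ we obtain
\begin{equation}\label{equiv}
e^{-CU(t)}g_0\leq g(t')\leq e^{CU(t)}g_0\qquad\text{for }t'\leq t.
\end{equation}

\begin{prop}\label{moments}
There are constants $p_0\geq1$ and $C$ such that for all $p\geq p_0$ and $t<\tau$,
\[
\int_M\Theta^pdV\leq(Cp^2)^p.
\]
In particular $\Vol(M,g(t))\leq C$.
\end{prop}

\begin{proof}
The constants in this proof do not depend on $p$. By (\ref{timeTheta}) and (\ref{ut}),
\[
\frac d{dt}\int_M\Theta^pdV\leq\int_M\Theta^p\left[(C-cp)\Phi+Cp(\brs{w}^2+K)\right]dV.
\]
Apply (\ref{hardy}) with $\phi=\Theta^{p/2}$. By (\ref{divw}) and (\ref{spaceTheta}),
\[
\int_M\brs{w}^2\Theta^pdV\leq Cp^2K\int_M\Theta^pdV.
\]
Choose $p_0\geq1$ with $C-cp\leq-cp/2$ for $p\geq p_0$. For such $p$,
\[
\frac d{dt}\int_M\Theta^pdV\leq pK\int_M\Theta^p\left(Cp^2-\tfrac c2\Theta\right)dV.
\]
Taking $p=p_0$ and using Gronwall's inequality, we bound $\int_M\Theta^{p_0}dV$ and hence the volume. For general $p$ the last integrand is at most $Cp^2(2Cp^2/c)^p$. Integrating in time and enlarging $C$ gives the result.
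\end{proof}

\begin{cor}\label{depth}
If $\Vol_{g(t)}B_{g(t)}(x,K(t)^{-1/2})\geq e^{-V}$ with $V\geq1$, then $\Theta(x,t)\leq CV^2$. In particular
\begin{equation}\label{KU}
\Theta(\cdot,t)\leq CU(t)^2,\qquad\Lambda(t)\leq CK(t)U(t)^2.
\end{equation}
\end{cor}

\begin{proof}
By (\ref{spaceTheta}) we have $\Theta\geq c\,\Theta(x,t)$ on the ball. Therefore
\[
(c\,\Theta(x,t))^pe^{-V}\leq(Cp^2)^p,
\]
and we take $p=p_0+V$. By (\ref{equiv}) the ball contains a $g_0$-ball of radius $e^{-CU}$, so we may always take $V=CU$.
\end{proof}

\begin{lemma}\label{extend}
If $\Theta\leq C\log^2K$ on $M\times[0,\tau)$, then the solution extends past $\tau$. In particular this is the case if $U\leq C\log K$.
\end{lemma}

\begin{proof}
By Corollary \ref{theta},
\[
\brs{\Omega}+\brs{\N T}+\brs{T}^2\leq C\Phi\leq CK\log^2K=o\left((\tau-t)^{-1}\right).
\]
By (\ref{STrate}), $\tau$ is not the maximal time. The last assertion follows from (\ref{KU}).
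\end{proof}

\begin{prop}\label{lee}
If $\int_0^\tau K^{1/2}\brs{w}_{C^0(g_t)}dt<\infty$, then the solution extends past $\tau$.
\end{prop}

\begin{proof}
Let $W(t)=\int_0^t\brs{w}^2_{C^0}dt'$. Integrating (\ref{timeTheta}) and using $\Theta\geq1$ gives $\int_0^t\Phi\,dt'\leq C(1+W)$ at each point. Hence $U\leq C(\log K+W)$ by (\ref{ut}). By (\ref{KU}),
\[
W'\leq C\brs{w}_{C^0}\Lambda^{1/2}\leq CK^{1/2}\brs{w}_{C^0}(\log K+W).
\]
Since $\log K$ is nondecreasing, Gronwall's inequality gives $W\leq C\log K$. Thus $U\leq C\log K$, and Lemma \ref{extend} applies.
\end{proof}

Taking $K$ constant proves the last statement of Theorem \ref{general}. If $(\tau-t)\brs{w}^2$ is bounded and $K$ is given by (\ref{model}), the integral in Proposition \ref{lee} converges because $\gamma>2$. This proves Theorem \ref{general} in that case as well.

\section{Semipositive First Chern Class}

\begin{prop}\label{semipos}
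Suppose there is $\phi_0\in C^\infty(M)$ such that $\rho_{i\bj}=P(g_0)_{i\bj}+\del_i\del_{\bj}\phi_0$ satisfies $\tr_{g(t)}\rho\geq-CK(t)$. Then the solution extends past $\tau$.
\end{prop}

In case (b) of Theorem \ref{main} we can choose $\rho\geq0$. If $\tr_{g(t)}g_0$ is bounded we can choose $\phi_0=0$. So this proposition proves case (b) and completes the proof of Theorem \ref{general}.

The hypothesis enters only through the inequality
\begin{equation}\label{subharm}
\Delta(u+\phi_0)=\tr_g\rho-s\geq-CK.
\end{equation}
It allows us to compare $u$ with the solution of a heat equation whose diffusion coefficient is very large. Fix $t_1<t_2<\tau$ and $L\geq1$, and write
\[
U=U(t_2),\qquad D=LU,\qquad\delta=\int_{t_1}^\tau K\,dt,\qquad\LL=\del_t-D\Delta.
\]
On $M\times[t_1,t_2]$ let $v\geq0$ and $f>0$ solve the linear equations
\begin{align*}
\LL v&=\Phi,&v(t_1)&=0,\\
\del_tf&=D\Delta^*f-(\del_tu)f,&f(t_1)&=1.
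\end{align*}
Then $\int_Mf\,dV$ is constant in time. By (\ref{adjoint}), the function $h=\log f$ satisfies
\begin{equation}\label{heq}
\LL h=D\left(\brs{\del h+w}^2+\divg w\right)-\del_tu.
\end{equation}
In this section $C$ and the $C_i$ are independent of $t_1$, $t_2$ and $L$.

\begin{lemma}\label{hbound}
We have $-C(v+L\delta U)\leq h\leq CU$.
\end{lemma}

\begin{proof}
By (\ref{heq}), (\ref{divw}) and (\ref{ut}), $\LL h\geq-CDK-C\Phi$. The maximum principle gives the lower bound.

For the upper bound we use Moser iteration in the form given by Alikakos \cite{Ali}. Let $\Lambda=\Lambda(t_2)$, so that $\Lambda\leq e^{CU}$ by (\ref{KU}). For $p\geq2$, (\ref{green}) and (\ref{ut}) give
\begin{align*}
\frac1D\frac d{dt}\int_Mf^pdV
&=-p(p-1)\int_Mf^{p-2}\re\left<\del f+fw,\del f\right>dV-\frac{p-1}D\int_Mf^p\del_tu\,dV\\
&\leq-\int_M\brs{\del f^{p/2}}^2dV+Cp^2\Lambda\int_Mf^pdV.
\end{align*}
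Nash's inequality for $g_0$, together with (\ref{equiv}), shows that for all $R\geq1$ and all $\phi$,
\[
R\int_M\phi^2dV\leq\int_M\brs{\del\phi}^2dV+CR^{n+1}e^{CU}\left(\int_M\brs{\phi}dV\right)^2.
\]
With $\phi=f^{p/2}$ and $R=Cp^2\Lambda+1$ we obtain
\[
\frac1D\frac d{dt}\int_Mf^pdV\leq-\int_Mf^pdV+(pe^U)^C\left(\int_Mf^{p/2}dV\right)^2.
\]
Let $m_k$ be the maximum of $1$ and $\sup_{[t_1,t_2]}\int_Mf^{2^k}dV$. The volume is bounded and $f(t_1)=1$, so $m_0\leq C$ and $m_k\leq(2^ke^U)^Cm_{k-1}^2$. Hence
\[
2^{-k}\log m_k\leq C+C\sum_{j\geq1}2^{-j}(j+U)\leq CU.
\]
Letting $k\to\infty$ gives $h\leq CU$.
\end{proof}

\begin{lemma}\label{vbound}
Given $0<\eta<\frac13$, one can choose $L$, $t_1$ and $B$ so that $L\delta\leq\eta$, and so that $v\leq3\eta U$ on $M\times[t_1,t_2]$ whenever $U(t_2)\geq B$.
\end{lemma}

\begin{proof}
Assume $L\delta\leq1$, and let $[t_1,t_*]\subset[t_1,t_2]$ be the largest interval on which $v\leq U$. On this interval $\brs{h}\leq C_1U$ by Lemma \ref{hbound}, where we may take $C_1\geq1$. Let
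\[
\Psi=\chi(h),\qquad\chi(y)=y-\frac{y^2}{4C_1U}.
\]
Then $\Psi(t_1)=0$, $\Psi\leq C_1U$ and $\frac12\leq\chi'(h)\leq\frac32$. By (\ref{heq}),
\begin{align*}
\LL\Psi&=\chi'(h)\LL h+\frac D{2C_1U}\brs{\del h}^2\\
&\geq\frac D{2C_1U}\left(\brs{\del h+w}^2+\brs{\del h}^2\right)-CDK-C\Phi\\
&\geq\frac L{4C_1}\brs{w}^2-CDK-C_2\Phi.
\end{align*}
On the other hand, by (\ref{spaceTheta}) and (\ref{timeTheta}) there are $C_3$ and $C_4$ with
\[
\LL(v+C_3\log\Theta)\leq-\Phi+C_4\brs{w}^2+CDK.
\]

Put $\theta=4C_1C_4/L$, and choose $L$ so large that $C_2\theta\leq1$ and $C_1\theta\leq\eta$. Then
\[
\LL(v+C_3\log\Theta-\theta\Psi)\leq C_5DK.
\]
Since $\Theta\geq1$, the maximum principle gives, on $[t_1,t_*]$,
\[
v\leq C_3\max_M\log\Theta(\cdot,t_1)+\eta U+C_5L\delta U.
\]
As $K$ is integrable, we can choose $t_1$ with $(1+C_5)L\delta\leq\eta$. Finally let $B=\eta^{-1}C_3\max_M\log\Theta(\cdot,t_1)$. If $U\geq B$, then $v\leq3\eta U<U$ on $[t_1,t_*]$, and therefore $t_*=t_2$.
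\end{proof}

\begin{proof}[Proof of Proposition \ref{semipos}]
By (\ref{ut}) and (\ref{subharm}), $\LL(u+\phi_0)\leq C\Phi+CDK$. The maximum principle gives
\[
u+\phi_0\leq\max_M(u(\cdot,t_1)+\phi_0)+Cv+CL\delta U\qquad\text{on }M\times[t_1,t_2].
\]
Make the choices of Lemma \ref{vbound}. For each $t_2>t_1$, either $U(t_2)<B$ or
\[
U(t_2)\leq\log K(t_2)+B'+C_6\eta U(t_2).
\]
Here $B'$ depends on $t_1$ but not on $t_2$, and $C_6$ does not depend on $\eta$. Fix $\eta$ with $C_6\eta\leq\frac12$. Then $U(t_2)\leq B+2B'+2\log K(t_2)$ for all $t_2>t_1$, and Lemma \ref{extend} applies.
\end{proof}

\section{Big Canonical or Anticanonical Bundle}

In this section we assume that $K_M$ or $K_M^{-1}$ is big, and we prove that balls collapse at most polynomially in $\Lambda$. Fix $t<\tau$ and write $g=g(t)$ and $\Lambda=\Lambda(t)$. By (\ref{ut}) we have $U\leq C\Lambda$. Therefore
\begin{equation}\label{crude}
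e^{-C\Lambda}g_0\leq g\leq e^{C\Lambda}g_0.
\end{equation}

By bigness there are an integer $m\neq0$ and sections $\sigma_0,\dots,\sigma_n$ of $K_M^m$ for which
\[
\mathcal W=\sigma_0^{n+1}\,d(\sigma_1/\sigma_0)\wedge\dots\wedge d(\sigma_n/\sigma_0)
\]
is not identically zero. This is a holomorphic section of $K_M^{m(n+1)+1}$. We fix these sections, together with a finite atlas such that each point is the center of a coordinate ball of a definite size.

\begin{lemma}\label{sections}
Let $x\in M$ and $r=\epsilon\Lambda^{-1/2}$, where $\epsilon>0$ is fixed. There are a point $a\in B_g(x,r)$, holomorphic sections $\xi_1,\dots,\xi_n$ of $K_M^m$ vanishing at $a$, and a closed coordinate ball $\mathcal D=\{\brs{z}\leq e^{-C\Lambda}\}$ centered at $a$, with the following properties. The radial segments of $\mathcal D$ have $g$-length less than $r$, and
\[
\sum_j\brs{\xi_j}_g^2\leq e^{C\Lambda}\ \text{ on }M,\qquad\sum_j\brs{\xi_j}_g^2\geq e^{-C\Lambda}\brs{z}^2\ \text{ on }\mathcal D.
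\]
\end{lemma}

\begin{proof}
Since $M$ is compact, the vanishing order of $\sigma_0\mathcal W$ is bounded by some $k$, and its $k$-jets are bounded away from zero. By the Cauchy estimates, the supremum of $\brs{\sigma_0\mathcal W}_{g_0}$ on any $g_0$-ball of radius $\varrho\leq1$ is at least $c\varrho^k$. By (\ref{crude}), $B_g(x,r)$ contains a $g_0$-ball of radius $e^{-C\Lambda}$. So it contains a point $a$ at which $\brs{\sigma_0}_{g_0}$ and $\brs{\mathcal W}_{g_0}$ are both at least $e^{-C\Lambda}$. Put
\[
\xi_j=\sigma_j-\frac{\sigma_j(a)}{\sigma_0(a)}\sigma_0.
\]
These sections are bounded by $e^{C\Lambda}$.

In a chart at $a$, regard $\xi=(\xi_1,\dots,\xi_n)$ as a map to $\mathbb C^n$. Its first and second derivatives are bounded by $e^{C\Lambda}$, and $\det d\xi(a)=\mathcal W(a)/\sigma_0(a)$ has modulus at least $e^{-C\Lambda}$. Hence the smallest singular value of $d\xi(a)$ is at least $e^{-C\Lambda}$. By Taylor's theorem, $\brs{\xi(z)}\geq e^{-C\Lambda}\brs{z}$ for $\brs{z}\leq e^{-C'\Lambda}$. Enlarging the constants and using (\ref{crude}) gives the lemma.
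\end{proof}

\begin{prop}\label{noncollapse}
For every $x\in M$ we have $\Vol_gB_g(x,\Lambda^{-1/2})\geq c\Lambda^{-2n}$.
\end{prop}

\begin{proof}
As in \cite{CGT}, we lift to the tangent space and count preimages. The Levi-Civita connection differs from $\N$ by a tensor linear in $T$. So by Corollary \ref{theta} the Riemannian curvature of $g$ is bounded by $C\Lambda$. Let $r=\epsilon\Lambda^{-1/2}$ with $\epsilon$ small and independent of $t$, and let $B_R\subset T_xM$ be the ball of radius $R$ about the origin. Then $\exp_x$ is a local diffeomorphism on $B_{10r}$. We pull back $g$, $J$ and the K\"ahler form $\omega$ to this ball, where $g$ is uniformly equivalent to the Euclidean metric.

Let $q(y)=\brs{y}^2$ on $B_{10r}$, and let $dd^c=\frac{\sqrt{-1}}{2\pi}\del\bar\del$. By Hessian comparison, the Riemannian Hessian of $q$ is $2g+O(\epsilon^2)$. The Chern Hessian differs from it by $O(\brs{T}\brs{dq})=O(\epsilon)$. So for small $\epsilon$ the closed form $\beta=dd^cq$ satisfies
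\[
c\,\omega\leq\beta\leq C\omega.
\]

Take $a$, $\xi_j$ and $\mathcal D$ from Lemma \ref{sections}. Let $a_1,\dots,a_\nu$ be the preimages of $a$ in $B_{3r}$. Any point of $B_g(x,r)$ can be joined to $a$ by a path of length less than $2r$. By the Gauss lemma, lifts of this path which start in $B_r$ remain in $B_{3r}$, and distinct lifts have distinct endpoints. So the point has at most $\nu$ preimages in $B_r$, and
\begin{equation}\label{count}
\Vol_gB_g(x,r)\geq cr^{2n}/\nu.
\end{equation}
Lifting radial segments in the same way, we obtain disjoint biholomorphic copies $\mathcal D_1,\dots,\mathcal D_\nu\subset B_{4r}$ of $\mathcal D$, centered at the points $a_k$.

The curvature of $K_M^m$ is $-mP$, which is bounded by $C\Lambda$. Thus for a large constant $C_1$ the function
\[
\psi=\log\sum_j\brs{\xi_j}_g^2\circ\exp_x+C_1\Lambda q
\]
is plurisubharmonic on $B_{10r}$. By Lemma \ref{sections} there is $N\leq C\Lambda$ such that $\psi\leq N$ everywhere and $\psi>-N$ on each $\del\mathcal D_k$. Moreover $\psi$ is smooth on $\mathcal D_k\setminus\{a_k\}$, and $\psi=\log\brs{z}^2+O(1)$ near $a_k$. For such a function $(dd^c\psi)^n$ is a well-defined positive measure on $\mathcal D_k$ with mass $1$ at the pole \cite[Chapter III, sections 4 and 7]{Dem}. The bounded plurisubharmonic function $\psi_N=\max(\psi,-N)$ agrees with $\psi$ near $\del\mathcal D_k$. By Stokes' theorem the two have the same total Monge--Amp\`ere mass on $\mathcal D_k$. Hence
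\[
\nu\leq\int_{B_{4r}}(dd^c\psi_N)^n.
\]

We bound the right side by the argument of Chern, Levine and Nirenberg \cite{CLN}. Let $r_j=(4+5j/n)r$. For $0\leq j<n$ let $\chi_j\geq0$ be a cutoff function of $q/r^2$ which equals $1$ on $B_{r_j}$ and is supported in $B_{r_{j+1}}$. Then $\pm dd^c\chi_j\leq Cr^{-2}\beta$. Integrating by parts,
\begin{align*}
\int_{B_{r_j}}(dd^c\psi_N)^{n-j}\wedge\beta^j&\leq\int\psi_N\,dd^c\chi_j\wedge(dd^c\psi_N)^{n-j-1}\wedge\beta^j\\
&\leq CNr^{-2}\int_{B_{r_{j+1}}}(dd^c\psi_N)^{n-j-1}\wedge\beta^{j+1}.
\end{align*}
Therefore $\nu\leq(CNr^{-2})^n\int_{B_{9r}}\beta^n\leq C\Lambda^n$. The proposition follows from (\ref{count}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, case (c)]
Suppose (\ref{rate}) fails, so that there is an admissible bound $K$. Since $\Lambda\geq K$, Proposition \ref{noncollapse} allows us to take $V=C\log\Lambda$ in Corollary \ref{depth}. Thus $\Theta\leq C\log^2\Lambda$. As $K$ and $\Lambda$ are nondecreasing, this gives $\Lambda\leq CK\log^2\Lambda$, and hence $\log\Lambda\leq C\log K$. So $\Theta\leq C\log^2K$. By Lemma \ref{extend} the solution extends, contradicting the maximality of $\tau$.
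\end{proof}

\section{Complex Surfaces}

When $n=2$ the maximum principle applies directly to the torsion, as it does for pluriclosed flow \cite{ST2,Ye}. We compute in a unitary frame.

\begin{lemma}\label{wsurface}
Let $g(t)$ solve HCF on a complex surface, and let $X$ be the real vector field $\overline{w_k}\N_k+w_k\N_{\bk}$. Then
\[
\Box\brs{w}^2=-\brs{\N w}^2+X\brs{w}^2+2\hat s\brs{w}^2-2S_{i\bj}\overline{w_i}w_j.
\]
\end{lemma}

\begin{proof}
On a surface $T_{ij}^k=w_i\delta_j^k-w_j\delta_i^k$. It follows that
\[
Q^1=\brs{w}^2g,\qquad\tfrac12Q^2=Q^4=\brs{w}^2g-Q^3,\qquad Q_{i\bj}=\brs{w}^2\delta_{ij}-w_i\overline{w_j}.
\]
By (\ref{variation}), $\del_tw_i=\N_i\tr\dot g-\N_j\dot g_{i\bj}$. The term $Q$ in $\dot g$ contributes
\[
\N_j(w_i\overline{w_j})=\overline{w_j}\N_jw_i+(\divg w)w_i.
\]
By (\ref{bianchi}) we have $\Omega_{j\bk i\bj}=P_{i\bk}+\N_{\bk}w_i$ and $\N_kP_{i\bk}=\N_is+T_{ik}^pP_{p\bk}$. So the term $-S$ contributes
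\begin{align*}
\N_jS_{i\bj}-\N_is&=\N_k\Omega_{j\bk i\bj}+T_{kj}^p\Omega_{p\bk i\bj}-\N_is\\
&=\Delta w_i+T_{ik}^pP_{p\bk}+T_{kj}^p\Omega_{p\bk i\bj}\\
&=\Delta w_i+\left(sw_i-w_kP_{i\bk}\right)+w_k\left(P_{i\bk}+\N_{\bk}w_i\right)-S_{i\bj}w_j.
\end{align*}
Adding the two contributions and using (\ref{divw}),
\[
\Box w_i=\N_Xw_i+\hat sw_i-S_{i\bj}w_j.
\]
Since $Q_{i\bj}\overline{w_i}w_j=0$ and $\N_{\bk}\N_kw_i=\Delta w_i+S_{i\bj}w_j$, we have
\begin{align*}
\del_t\brs{w}^2&=2\re\left<\del_tw,w\right>+S_{i\bj}\overline{w_i}w_j,\\
\Delta\brs{w}^2&=2\re\left<\Delta w,w\right>+S_{i\bj}\overline{w_i}w_j+\brs{\N w}^2.
\end{align*}
Subtracting gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surface} and of Theorem \ref{main}, case (a)]
Suppose that $\brs{S}_{C^0}+\brs{\hat s}_{C^0}$ is integrable on $[0,\tau)$. By Lemma \ref{wsurface} and the maximum principle, $\brs{T}^2=2\brs{w}^2$ is bounded. Then $\brs{\dot g}_{C^0}$ is integrable, so $\tr_{g(t)}g_0$ is bounded as well. By the theorem of Gallo and Vezzoni \cite[Theorem 1.2]{GV} quoted in the introduction, the solution extends. This proves Theorem \ref{surface}.

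If (\ref{rate}) fails there is an admissible bound $K$, which is integrable. So $w$ is bounded as above, and Proposition \ref{lee} extends the solution. This proves case (a) without using \cite{GV}.
\end{proof}

\section{Further Questions}

The main remaining question is whether the Chern curvature blows up at every finite time singularity of (\ref{HCF}) on every compact complex manifold. A counterexample would have $n\geq3$ and would satisfy neither (b) nor (c). By Theorem \ref{general}, $\brs{w}_{C^0}$ would not be integrable and $\tr_{g(t)}g_0$ would be unbounded. By Corollary \ref{depth}, balls of a fixed radius would have volume at most $Ce^{-c\brs{T}}$, with $T$ evaluated at the center. A noncollapsing estimate like Proposition \ref{noncollapse} on arbitrary manifolds would therefore settle the question.

One may also ask whether the logarithm in (\ref{rate}) can be removed for $n\geq3$, as Theorem \ref{surface} shows it can for $n=2$, and whether a bound on $S$ alone is enough to continue the flow.

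\section{Appendix: Chern-Flat Solutions}

A Hermitian metric with constant coefficients in a holomorphic coframe is Chern-flat, and its torsion is given by the exterior derivatives of the coframe. For the two families below the flow therefore reduces to an ordinary differential equation.

\begin{lemma}
On the Iwasawa manifold, the equation $\del_tg=-S+\frac12Q^2$ has a Chern-flat solution which becomes singular in finite time.
\end{lemma}

\begin{proof}
The Iwasawa manifold is a compact threefold with a holomorphic coframe satisfying $d\varphi^1=d\varphi^2=0$ and $d\varphi^3=-\varphi^1\wedge\varphi^2$. Let $g=\brs{\varphi^1}^2+\brs{\varphi^2}^2+b\brs{\varphi^3}^2$. In the associated unitary frame the only nonzero torsion components are $T_{12}^3=-T_{21}^3$, with $\brs{T_{12}^3}^2=b$. So the only nonzero component of $Q^2$ is $Q^2_{3\bar3}=2b$, and the equation becomes $b'=b^2$.
\end{proof}

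\begin{lemma}
For $n\geq3$, equation (\ref{HCF}) has a complete homogeneous Chern-flat solution on $\mathbb C^n$ which becomes singular in finite time.
\end{lemma}

\begin{proof}
Let $m=n-1$, and consider the invariant metrics
\[
g=a\brs{dz}^2+b\sum_{j=1}^m\brs{dy_j-y_jdz}^2
\]
on the group $\mathbb C\ltimes\mathbb C^m$. In the associated unitary frame $e_0,\dots,e_m$ the torsion is determined by $T_{0j}^j=a^{-1/2}$ for each $j\geq1$. The tensors $Q^i$ are diagonal. The entries of $aQ^1,aQ^2,aQ^3,aQ^4$ are $m,0,m^2,0$ on $e_0$, and $1,2,0,m$ on each $e_j$. Thus (\ref{HCF}) becomes
\[
a'=-\tfrac12m(m-1),\qquad b'=mb/a.
\]
For $m\geq2$ the function $a$ reaches zero in finite time, and $\brs{T}^2=2m/a$ blows up.
\end{proof}

\end{document}
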